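\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\tb}{\tilde b}
\newcommand{\nm}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Dom}{Dom}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
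\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp strong rates for the stochastic 2D Navier-Stokes equations]
{Sharp strong rates of space-time Euler schemes\\ for the stochastic 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong rate of convergence of the semi-implicit Euler finite element scheme for the stochastic 2D Navier-Stokes equations on the torus. The initial condition is $H^1$-valued. The diffusion coefficient is Lipschitz, and its $H^1$ norm grows like a power $\gamma\in[0,1]$ of that of the velocity. Let $\eta=k+h^2$, where $k$ and $h$ are the time and space meshes. If $\gamma<1/2$, in particular for additive or bounded noise, the squared error has the optimal order $\eta$ in every $L^p(\Omega)$, whatever the viscosity, the noise strength and the time horizon. The rate is $\exp(-c|\ln\eta|^{2-2\gamma})$ if $1/2\le\gamma<1$, and $\exp(-c(\ln|\ln\eta|)^2)$ if $\gamma=1$. We prove matching lower bounds for all methods based on the Brownian increments on the time grid. In particular, no polynomial strong rate holds for general Lipschitz noise.
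\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Mean-square error bounds for discretizations of SPDEs are well understood when the drift is Lipschitz or monotone. The Navier-Stokes drift is neither. Its error equation has an unbounded random coefficient, and Gronwall's lemma produces an exponential factor that need not be integrable. The usual remedy, due to Printems \cite{Pri}, is to work on a subset of $\Omega$ where this coefficient is bounded. The strong rate then results from a competition between the amplification of errors on that subset and the probability of its complement. In this paper we estimate both quantities sharply.

The model is
\begin{equation}\label{NS}
du+\big[(u\cdot\nabla)u-\nu\Delta u+\nabla\pi\big]dt=G(u)\,dW,\qquad \dv u=0,
\end{equation}
on $(0,T)\times D$, where $D=(\RR/2\pi\ZZ)^2$; other periods reduce to this one by scaling. The initial condition $u_0$ is $H^1$-valued. The coefficient $G$ is Lipschitz in $L^2$, and the $H^1$ norm of $G(v)$ is at most $C(1+|\nabla v|_{L^2})^\gamma$ for some $\gamma\in[0,1]$. We use the semi-implicit Euler scheme with step $k=T/N$ and mixed finite elements of size $h$, as in \cite{BCP,CP,BM20}. Let $\cE$ be the squared error in the discrete $L^\infty(L^2)\cap L^2(H^1)$ norm.

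Rates of convergence in probability were obtained by Carelli and Prohl \cite{CP} and improved by Breit and Dodgson \cite{BD}. Higher orders in probability for additive noise are proved in \cite{BP,BBCP}, and \cite{BPW} is a survey. The closest works on strong rates are those of Bessaih and Millet \cite{BM19,BM20,BM21}. For $\gamma=1$ and $u_0$ with $m=2^q\ge8$ moments, they prove in \cite{BM20} that $\EE\,\cE\le C|\ln\eta|^{-(m-2)/4}$, and they double this exponent for divergence-free elements. Here $\eta=k+h^2$ if the noise or the elements are divergence-free, and $\eta=k+h^2/k$ in general. For $\gamma=0$ they obtain $\exp(-c|\ln\eta|^{1/2})$. For divergence-free elements this improves to a power of $\eta$, whose exponent deteriorates as $\nu$ decreases or the noise increases. In \cite{BM21} they reach almost optimal orders for purely additive noise that is small in terms of $\nu$ and $T$. Mean-square rates in time for transport noise are proved in \cite{BMPW}. Feng and Vo \cite{FV} treat full moments for the time discretization with multiplicative noise; we have not been able to compare their hypotheses with ours in detail.

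For deterministic or Gaussian $u_0$, and without any smallness condition, we prove in Theorem \ref{main} that
\begin{equation}\label{rates}
\EE\,\cE\le C\begin{cases}
\eta&\text{if }0\le\gamma<\frac12,\\
\exp\big(-c\,|\ln\eta|^{2-2\gamma}\big)&\text{if }\frac12\le\gamma<1,\\
\exp\big(-c\,(\ln|\ln\eta|)^2\big)&\text{if }\gamma=1.
\end{cases}
\end{equation}
The same bounds hold for every $L^p(\Omega)$ norm of $\cE$. We have $\eta=k+h^2$ even for noise that is not divergence-free, as soon as the pressure space contains the continuous piecewise affine functions. For the stochastic Stokes equations, the factor $1/k$ was removed by Li, Ma and Sun \cite{LMS}. If $u_0$ only has $m$ moments, we obtain $|\ln\eta|^{-(m-2)}$.

One might expect the first line of \eqref{rates} to hold for all Lipschitz coefficients. Theorem \ref{lower} shows that it does not. For every $\gamma\in[\frac12,1]$ there are smooth data for which no method based on $W(t_1),\dots,W(t_N)$ beats \eqref{rates}, with $\eta=k$, except through the value of $c$. Moreover, $c$ can be made arbitrarily small. Hence the optimal order holds for the whole class of coefficients if and only if $\gamma<\frac12$.

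The upper bound rests on one localized estimate. On the set where $u$ has size at most $R$ in $L^\infty(H^1)\cap L^2(H^2)$, errors are amplified at most by $e^{CR}$. The corresponding factors in \cite{BM20} are $e^{CR^4}$ and $e^{CR^2}$. To get a linear exponent we add to the energy a regularized $L^{4/3}$ norm of the vorticity of the error. That the linearized flow on the torus grows more slowly than the energy estimate suggests was already used by Hairer and Mattingly \cite[Lemma 4.10]{HM}. The passage from localized to strong estimates follows \cite{BM20}. See \cite{HJ,HL} for the use of exponential moments with other non-monotone drifts.

For the lower bound, the noise builds a shear flow of amplitude of order $\ln N$, and then perturbs it during a time shorter than $k$. The instability of the shear flow makes this perturbation macroscopic, while its sign cannot be read from the grid. The instability of such flows goes back to Meshalkin and Sinai \cite{MS}, and the combination of energy and enstrophy that we use is classical (see e.g.\ \cite{Mar}). Finite-dimensional SDEs without a polynomial strong rate were constructed in \cite{HHJ,JMY}. There the drift is designed for the purpose, whereas here it is prescribed.

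Our upper bounds use periodicity in an essential way, and our lower bounds concern the uniform time grid. We do not identify the best constant $c$, and we do not claim that the exponent $m-2$ is sharp.

Section \ref{s2} sets out the assumptions and two preliminary lemmas, which are proved in the Appendix. Section \ref{s3} describes the scheme and introduces the vorticity functional. The localized estimate is proved in Section \ref{s4}, the strong rates in Section \ref{s5}, and the lower bounds in Section \ref{s6}. Positive constants $c,C,C_p$ may change from line to line and never depend on $k$, $h$ or $R$.

\section{Notations and preliminary results}\label{s2}

Let $\LL^p$ and $\WW^{m,p}$ be the Lebesgue and Sobolev spaces of mean-zero vector fields on $D$. We write $|\cdot|_p$ for the $L^p(D)$ norm, $|\cdot|=|\cdot|_2$ and $\|v\|=|\nabla v|$. The norm of $L^p(\Omega)$ is $\nm{\cdot}_p$. Let $P$ be the Leray projection, $H=P\LL^2$, $V=H\cap\WW^{1,2}$, and $A=-\Delta$ with $\Dom A=H\cap\WW^{2,2}$. Set $\nabla^\perp=(-\partial_y,\partial_x)$ and $\curl v=\partial_xv_2-\partial_yv_1$. We use Poincar\'e's inequality and
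\begin{equation}\label{interp}
|f|_4^2\le C|f|\,\|f\|,\qquad |z|_\infty+|\nabla z|_4\le C\|z\|^{1/2}|Az|^{1/2}.
\end{equation}
For $f,g,w\in\WW^{1,2}$ let
\[
\tb(f,g,w)=((f\cdot\nabla)g,w)+\tfrac12(\dv f,g\cdot w)=\tfrac12\big[((f\cdot\nabla)g,w)-((f\cdot\nabla)w,g)\big].
\]
Then $\tb(f,g,g)=0$, and for $v\in V$ and $z\in\Dom A$,
\begin{equation}\label{tri}
\begin{gathered}
|\tb(f,g,w)|\le C\|f\|\,\|g\|\,\|w\|,\qquad |\tb(f,g,z)|\le C|f|\,\|g\|\,|Az|,\\
|\tb(v,f,z)|\le C|f|\,\|v\|\,|Az|.
\end{gathered}
\end{equation}

Let $W$ be an $(\cF_t)$-Wiener process with trace-class covariance in a separable Hilbert space $K$, and let $\gamma\in[0,1]$.

\smallskip
\noindent{\bf Condition (G$_\gamma$).} The map $G:\LL^2\to\cL(K,\WW^{1,2})$ satisfies
\[
\|G(v)-G(w)\|_{\cL(K,\LL^2)}\le L_1|v-w|,\qquad \|G(v)\|_{\cL(K,\WW^{1,2})}\le K_1(1+\|v\|)^\gamma .
\]

For $\gamma=1$ this is condition (G1) of \cite{BM20}, and $\gamma=0$ is the case called additive there. We always assume that $u_0\in L^4(\Omega;V)$ is $\cF_0$-measurable. Then \eqref{NS} has a pathwise unique adapted solution $u\in C([0,T];V)\cap L^2(0,T;\Dom A)$; see \cite[Lemma 2.1]{CP} and \cite[Theorem 2.2]{BM20}. With $B=(u\cdot\nabla)u$, it satisfies
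\begin{equation}\label{proj}
du+(\nu Au+PB)\,dt=PG(u)\,dW,\qquad (B,Au)=0 .
\end{equation}
Set
\[
\cX(t)^2=\sup_{s\le t}\|u(s)\|^2+\int_0^t|Au|^2ds,\qquad \cX=\cX(T),
\]
and
\[
\Psi_\gamma(r)=r^{1-\gamma}\ \text{ if }\gamma<1,\qquad \Psi_1(r)=\ln(1+r).
\]
By \eqref{interp}, $\int_0^T|B|^2ds\le C\cX^4$.

\begin{lemma}\label{tail}
Under {\rm(G$_\gamma$)} we have $\nm{\cX}_p\le C_p\nm{1+\|u_0\|}_p$ for $p\ge1$. If moreover
\begin{equation}\label{u0}
\EE\exp\big(c_0\Psi_\gamma(\|u_0\|)^2\big)<\infty\quad\text{for some }c_0>0,
\end{equation}
then $\PP(\cX>R)\le C\exp(-c\Psi_\gamma(R)^2)$ for all $R\ge1$.
\end{lemma}

Deterministic and Gaussian initial conditions satisfy \eqref{u0} for every $\gamma$. Let $t_l=lk$, $I_l=(t_{l-1},t_l)$ and $\Delta_lW=W(t_l)-W(t_{l-1})$. In the following stochastic Gronwall lemma, the point is that the exponent is linear in $R$.

\begin{lemma}\label{gron}
Let $L,R\ge1$. Let $x_l,d_l,r_l,a_l,\varsigma(s)$ be nonnegative random variables, and let $g_l$ be $\LL^2$-valued. Assume that $a_l$ and $g_l$ are $\cF_{t_{l-1}}$-measurable. Let $\xi_l=\int_{I_l}\Sigma(s)\,dW(s)$. Suppose that $\sum_la_l\le LR$ and that, for $1\le l\le N$ and $s\in I_l$,
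\begin{gather*}
|g_l|^2\le LRx_{l-1},\qquad \|\Sigma(s)\|^2_{\cL(K,\LL^2)}\le L(x_{l-1}+\varsigma(s)),\\
x_l+2d_l\le(1+a_l)x_{l-1}+d_{l-1}+r_l+(\xi_l,g_l)+LR|\xi_l|^2 .
\end{gather*}
Then for $p\ge2$, with $C_p$ depending only on $p$, $L$, $T$ and the covariance of $W$,
\[
\nm{\max_lx_l+\textstyle\sum_ld_l}_p\le e^{C_pR}\Big(\nm{x_0+d_0+\textstyle\sum_lr_l}_p+\sup_s\nm{\varsigma(s)}_p\Big).
\]
\end{lemma}

\section{Space-time discretization}\label{s3}

\subsection{The finite element spaces}
Consider quasi-uniform periodic triangulations of size $h\le1$. Let $\HH_h\subset\WW^{1,2}$ and $L_h$ be piecewise polynomial velocity and pressure spaces satisfying the discrete LBB condition. Set
\[
\VV_h=\{\Phi\in\HH_h:(\dv\Phi,\Lambda)=0\ \ \forall\Lambda\in L_h\},
\]
and let $Q_h$ be the $\LL^2$-orthogonal projection onto $\VV_h$. We use only the following standard properties (see \cite{HR} and \cite[Section 4.1]{BM20}):
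\begin{align}
\|\Phi\|&\le Ch^{-1}|\Phi|,&&\Phi\in\HH_h,\label{F1}\\
|z-Q_hz|+h\|z-Q_hz\|&\le Ch^2|Az|,&&z\in\Dom A,\label{F2}\\
|(q,\dv\Phi)|&\le Ch|\nabla q|\,\|\Phi\|,&&q\in W^{1,2}(D),\ \Phi\in\VV_h.\label{F3}
\end{align}
Split $z\in V$ into frequencies below and above $1/h$, and apply \eqref{F1} and \eqref{F2}. Also apply \eqref{F3} with $\nabla q=\Phi-P\Phi$. This gives, for $z\in V$ and $\Phi\in\VV_h$,
\begin{equation}\label{F4}
|z-Q_hz|\le Ch\|z\|,\qquad\|Q_hz\|\le C\|z\|,\qquad|\Phi-P\Phi|\le Ch\|\Phi\|.
\end{equation}

\noindent{\bf Condition (S).} At least one of the following holds: $G$ takes values in $\cL(K,V)$; or $\VV_h\subset V$; or $L_h$ contains the continuous piecewise affine functions of mean zero.
\smallskip

The last alternative covers the Taylor-Hood and MINI elements. Under (S),
\begin{equation}\label{grad}
\|Q_h(I-P)G(v)\|_{\cL(K,\LL^2)}\le Ch(1+\|v\|).
\end{equation}
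Indeed, the left side vanishes in the first two cases. In the third case, write $(I-P)g=\nabla q$ for $g\in\WW^{1,2}$, and let $q_h$ be the Lagrange interpolant of $q$. Then $Q_h\nabla q_h=0$, so $|Q_h\nabla q|\le|\nabla(q-q_h)|\le Ch\|g\|$. We set
\[
\eta=k+h^2\ \text{ if (S) holds},\qquad \eta=k+h^2/k\ \text{ otherwise}.
\]

\subsection{The space-time scheme}
Let $U^0$ be $\HH_h$-valued and $\cF_0$-measurable. For $l=1,\dots,N$, let $U^l\in\VV_h$ be the solution of the coercive linear problem
\begin{equation}\label{scheme}
(U^l-U^{l-1},\Phi)+\nu k(\nabla U^l,\nabla\Phi)+k\,\tb(U^{l-1},U^l,\Phi)=(G(U^{l-1})\Delta_lW,\Phi),\quad\Phi\in\VV_h .
\end{equation}
This is the velocity of Algorithms 1 and 2 in \cite{BM20}. The error is
\[
\cE=\max_{0\le l\le N}|u(t_l)-U^l|^2+k\sum_{l=1}^N\|u(t_l)-U^l\|^2 .
\]
Taking $\Phi=U^l$ and writing $\xi_l=G(U^{l-1})\Delta_lW$, we get
\[
|U^l|^2+2\nu k\|U^l\|^2\le|U^{l-1}|^2+2(\xi_l,U^{l-1})+|\xi_l|^2 .
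\]
Lemma \ref{gron} with $R=1$ and Lemma \ref{tail} therefore give
\begin{equation}\label{apriori}
\nm{\cE}_p\le C_p\nm{1+\|u_0\|+|U^0|}_{2p}^2,\qquad p\ge2 .
\end{equation}

\subsection{Intermediate results}
Fix $R\ge1$. We write $Z\preceq\delta$ if $\nm{Z}_p\le e^{C_pR}\delta$ for every $p\in[1,\infty)$. This relation is compatible with sums, products, and multiplication by powers of $R$ or $e^R$. Set
\[
w^l=Q_hu(t_l),\qquad e^l=w^l-U^l,\qquad\cM=\max_l|e^l|^2 .
\]
Note that $e^l\in\VV_h$ for $l\ge1$. With $J_l=(t_{l-2}\vee0,t_l)$, define
\[
\delta_0^2=k\cX^2,\qquad\delta_l^2=\int_{J_l}\|u(s)-w^l\|^2ds\quad(l\ge1),\qquad v^l=\frac1k\int_{I_{l-1}}u(s)\,ds\quad(l\ge2).
\]
Then $v^l\in\Dom A$ is $\cF_{t_{l-1}}$-measurable, and
\begin{equation}\label{vl}
k\|w^l-v^l\|^2\le\delta_l^2,\qquad k\|w^{l-1}-v^l\|^2\le\delta_{l-1}^2,\qquad k|Av^l|^2\le\int_{I_{l-1}}|Au|^2ds .
\end{equation}

\begin{lemma}\label{cons}
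Suppose that $\|u_0\|\le R$ and $|u_0-U^0|\le he^R$ a.s. Then $\cX+\cE+\cM\preceq1$, $\sum_l\delta_l^2\preceq\eta$, and
\begin{equation}\label{projerr}
\max_l|u(t_l)-w^l|^2+k\sum_{l\ge1}\|u(t_l)-w^l\|^2\preceq\eta .
\end{equation}
Furthermore, for $l\ge1$ and $\Phi\in\VV_h$,
\begin{equation}\label{erreq}
(e^l-e^{l-1},\Phi)+k\cB_l(\Phi)=\varrho_l(\Phi)+(\xi_l,\Phi),
\end{equation}
where
\[
\cB_l(\Phi)=\nu(\nabla e^l,\nabla\Phi)+\tb(w^{l-1}-e^{l-1},e^l,\Phi)+\tb(e^{l-1},w^l,\Phi).
\]
Here $|\varrho_l(\Phi)|\le\sqrt k\,\beta_l\|\Phi\|$ with $\sum_l\beta_l^2\preceq\eta$. The noise term $\xi_l=\int_{I_l}\Sigma\,dW$ is $\VV_h$-valued, and $\|\Sigma(s)\|^2_{\cL(K,\LL^2)}\le C(|e^{l-1}|^2+\varsigma(s))$ on $I_l$, with $\varsigma(s)\preceq\eta$ uniformly in $s$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{tail} and \eqref{apriori}. For $s\in J_l$, the mild form of \eqref{proj} on $[s,t_l]$ reads
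\[
u(t_l)-u(s)=(e^{-\nu(t_l-s)A}-I)u(s)-\int_s^{t_l}e^{-\nu(t_l-r)A}PB\,dr+Z_l(s).
\]
The stochastic convolution satisfies $\|Z_l(s)\|^2\preceq k$ by the Burkholder-Davis-Gundy (BDG) inequality. Estimating the other two terms in each Fourier mode, we obtain
\[
\|u(t_l)-u(s)\|^2\le Ck|Au(s)|^2+C\int_{J_l}|B|^2dr+C\|Z_l(s)\|^2 .
\]
Hence $\sum_l\int_{J_l}\|u(t_l)-u(s)\|^2ds\preceq k$. By \eqref{F2} and \eqref{F4},
\[
\|u(s)-w^l\|\le Ch|Au(s)|+C\|u(s)-u(t_l)\|.
\]
This gives $\sum_l\delta_l^2\preceq\eta$, and \eqref{projerr} follows by the triangle inequality and \eqref{F4}. Using \eqref{vl} when $l\ge2$, we also have $\int_{I_l}\|u-w^{l-1}\|^2ds\le C(\delta_l^2+\delta_{l-1}^2)$.

Write $PB=B+\nabla\pi$, so that $|\nabla\pi|\le|B|$. Test \eqref{proj} with $\Phi$, integrate over $I_l$, and subtract \eqref{scheme}. This gives \eqref{erreq} with $\Sigma(s)=Q_h[PG(u(s))-G(U^{l-1})]$ and
\[
\varrho_l(\Phi)=\int_{I_l}\Big[\nu(\nabla(w^l-u),\nabla\Phi)+\tb(w^{l-1},w^l,\Phi)-\tb(u,u,\Phi)+(\pi,\dv\Phi)\Big]ds .
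\]
By \eqref{tri} and \eqref{F3} we may take
\[
\beta_l=C(1+\cX)(\delta_l+\delta_{l-1})+Ch\Big(\int_{I_l}|B|^2ds\Big)^{1/2}.
\]
Under (S), \eqref{grad} and \eqref{F4} bound $\Sigma$ with $\varsigma(s)=|u(s)-u(t_{l-1})|^2+h^2(1+\cX^2)$. We have $\varsigma(s)\preceq\eta$ by \eqref{proj} and the BDG inequality.

If (S) fails, take instead $\Sigma(s)=Q_h[G(u(s))-G(U^{l-1})]$, and add $(q_l,\dv\Phi)$ to $\varrho_l$, where $\nabla q_l=\int_{I_l}(I-P)G(u)\,dW$. By \eqref{F3} this adds $Chk^{-1/2}|\nabla q_l|$ to $\beta_l$. Since $\sum_l|\nabla q_l|^2\preceq1$, we again have $\sum_l\beta_l^2\preceq\eta$.
\end{proof}

We now introduce the functional that will be added to the energy. For a scalar function $\psi\in W^{2,2}(D)$ of arbitrary mean, and for $f\in\LL^2$, set
\[
\cN(\psi)^2=|\psi|_4^2+R^{-1}|\nabla^\perp\psi|^2+R^{-6}\|\nabla^\perp\psi\|^2,\qquad
\cV(f)=\max_\psi\big\{2(f,\nabla^\perp\psi)-\cN(\psi)^2\big\}.
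\]
By coercivity and strict convexity there is a unique maximizer $\psi_f$. Let $z_f=\nabla^\perp\psi_f$. The seminorm $\cV(f)^{1/2}=\sup_\psi(f,\nabla^\perp\psi)/\cN(\psi)$ is a regularization of $|\curl f|_{4/3}$. Both $\cV(f)$ and $z_f$ depend only on $Pf$, and $\cV(f)\le R|f|^2$. For $v,z\in\Dom A$ and $f\in\LL^2$, define the linearized form
\[
\cA_v(f,z)=\nu(f,Az)-((v\cdot\nabla)z,f)+((f\cdot\nabla)v,z).
\]
For $f\in V$ it equals $\nu(\nabla f,\nabla z)+\tb(v,f,z)+\tb(f,v,z)$.

\begin{lemma}\label{lyap}
{\rm(a)} We have $z_f\in\Dom A$, $|z_f|^2\le R\cV(f)$ and $|Az_f|\le R^6|f|$.

{\rm(b)} For $f,f'\in\LL^2$, we have $\cV(f)-\cV(f')+R^{-1}|z_f-z_{f'}|^2\le2(f-f',z_f)$.

{\rm(c)} For $\epsilon>0$ and $f\in V$, we have $R|f|_4^2\le\epsilon\|f\|^2+C_\epsilon R\cV(f)$.

{\rm(d)} There is $R_0$ such that, if $R\ge R_0$, $v\in\Dom A$, $\|v\|\le R$ and $f\in H$, then
\[
\cA_v(f,z_f)\ge-C|Av|\,\cV(f).
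\]
\end{lemma}

\begin{proof}
(a) Let $\psi=\psi_f$, $z=z_f$ and $\varpi=\psi^3/|\psi|_4^2$, with $\varpi=0$ if $\psi=0$. The Euler-Lagrange equation is
\[
(f,\nabla^\perp\chi)=(\varpi,\chi)+R^{-1}(z,\nabla^\perp\chi)+R^{-6}(\nabla z,\nabla\nabla^\perp\chi),\qquad\chi\in W^{2,2}(D).
\]
Taking $\chi=\psi$ gives $\cV(f)=\cN(\psi)^2$, and hence the bound on $|z|$. Taking $\chi=1$ shows that $\varpi$ has mean zero. Let $f_1\in V$ solve $\curl f_1=-\varpi$, so that $(f_1,\nabla^\perp\chi)=(\varpi,\chi)$. Then
\begin{equation}\label{EL}
Pf=f_1+R^{-1}z+R^{-6}Az,
\end{equation}
which shows that $z\in\Dom A$. Moreover,
\begin{equation}\label{pos}
(f_1,Az)=(\nabla\varpi,\nabla\psi)\ge0 .
\end{equation}
Pairing \eqref{EL} with $Az$ gives $R^{-6}|Az|^2\le|f|\,|Az|$.

(b) The function $\psi\mapsto2(f',\nabla^\perp\psi)-\cN(\psi)^2$ remains concave after adding $R^{-1}|\nabla^\perp\psi|^2$, and it is maximal at $\psi_{f'}$. Its value at $\psi_f$ is therefore at most $\cV(f')-R^{-1}|z_f-z_{f'}|^2$. This value equals $\cV(f)-2(f-f',z_f)$.

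(c) Let $\Lambda\ge1$ and $M=\Lambda R$. Let $S$ be the square Fourier partial sum of order $M$. By \eqref{interp}, $|f-Sf|_4^2\le CM^{-1}\|f\|^2$. Given $g$ with $|g|_{4/3}\le1$, write $z=SPg=\nabla^\perp\psi$ with $\psi$ of mean zero. The operators $S$ and $P$ are bounded on $L^{4/3}$, uniformly in $M$. The Sobolev and Bernstein inequalities thus give $|\psi|_4\le C$, $|z|^2\le CM$ and $\|z\|^2\le CM^3$. Hence $\cN(\psi)\le C_\Lambda$, and $(Sf,g)=(f,z)\le C_\Lambda\cV(f)^{1/2}$. By duality $|Sf|_4^2\le C_\Lambda\cV(f)$, and it remains to take $\Lambda$ large.

(d) We insert \eqref{EL} in $\cA_v(\cdot,z)$ and treat the three terms in turn. For divergence-free fields in two dimensions,
\[
\curl\big[(v\cdot\nabla)f_1+(f_1\cdot\nabla)v\big]=v\cdot\nabla\curl f_1+f_1\cdot\nabla\curl v .
\]
Also $(v\cdot\nabla\varpi,\psi)=0$, and $|f_1|_4\le C|\varpi|_{4/3}=C|\psi|_4$ by the Sobolev inequality. Using \eqref{pos}, we get
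\[
\cA_v(f_1,z)=\nu(f_1,Az)-(f_1\cdot\nabla\curl v,\psi)\ge-C|Av|\,|\psi|_4^2 .
\]
Next, the Gagliardo-Nirenberg inequality $|z|_{8/3}^2\le C|\psi|_4\|z\|$ and the bound $|\nabla v|_4^2\le CR|Av|$ yield
\[
R^{-1}\cA_v(z,z)\ge R^{-1}\big(\nu\|z\|^2-C|\nabla v|_4|\psi|_4\|z\|\big)\ge\frac{\nu}{2R}\|z\|^2-C|Av|\,|\psi|_4^2 .
\]
Finally, by \eqref{interp} and Young's inequality,
\[
R^{-6}\cA_v(Az,z)\ge R^{-6}\big(\nu|Az|^2-CR\|z\|^{1/2}|Az|^{3/2}\big)\ge-CR^{-2}\|z\|^2 .
\]
For large $R$ this is at least $-\frac\nu{2R}\|z\|^2$. Adding the three bounds and using $|\psi|_4^2\le\cV(f)$ proves (d).
\end{proof}

\section{Localized convergence}\label{s4}

For $R\ge1$ let
\[
\Omega(R)=\big\{\cX\le R,\ |u_0-U^0|\le he^R\big\}.
\]

\begin{prop}\label{loc}
Assume {\rm(G$_1$)}. For every $p\in[1,\infty)$ there is $C_p$ such that, for all $N\ge1$, $h\le1$ and $R\ge1$,
\[
\nm{1_{\Omega(R)}\,\cE}_p\le e^{C_pR}\,\eta .
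\]
\end{prop}

\begin{proof}
Since $\Omega(R)$ increases with $R$, we may assume that $R$ is larger than any fixed constant. Replace $(u_0,U^0)$ by $(0,0)$ outside the $\cF_0$-measurable set $\{\|u_0\|\le R,\ |u_0-U^0|\le he^R\}$. This does not change $\cE$ on $\Omega(R)$, and Lemma \ref{cons} now applies. As $\cE\preceq1$, there is nothing to prove if $\eta>e^{-R}$. We thus assume that $\eta\le e^{-R}$. Then $h+\sqrt k$ times any fixed power of $R$ is as small as we wish.

\smallskip\noindent{\bf Step 1: The first time step.}
By \eqref{F4} and \eqref{F1}, $|e^0|\le Che^R$ and $\|e^0\|\le Ce^R$. Taking $l=1$ and $\Phi=e^1$ in \eqref{erreq}, and using \eqref{tri}, we obtain
\begin{equation}\label{first}
|e^1|^2+k\|e^1\|^2\le C\big(|e^0|^2+k\|e^0\|^2\cX^2+\beta_1^2+|\xi_1|^2\big)\preceq\eta .
\end{equation}

For $l\ge1$ set $z^l=z_{e^l}$, $\cV_l=\cV(e^l)$, and
\[
\Omega_l=\Big\{\cX(t_l)\le R,\ \max_{1\le j\le l}|e^j|\le R^{-7}\Big\}\in\cF_{t_l}.
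\]
In Steps 2 and 3 we fix $l\ge2$ and work on $\Omega_{l-1}$. There $v:=v^l$ satisfies $\|v\|\le R$ and $k|Av|\le\sqrt kR$. Let
\[
E=\|e^{l-1}\|+\|e^l\|,\qquad\Gamma_l=k\|e^{l-1}\|^2+k\|e^l\|^2+|e^l-e^{l-1}|^2 .
\]
Fix $\epsilon>0$. We call a term \emph{negligible} if, for $R$ large depending on $\epsilon$, its absolute value is at most $C\epsilon\Gamma_l+r_l$. Here $C$ does not depend on $\epsilon$, and $r_l\ge0$ satisfies $\sum_lr_l\preceq\eta$.

\smallskip\noindent{\bf Step 2: The energy.}
Taking $\Phi=e^l$ in \eqref{erreq} gives
\[
|e^l|^2-|e^{l-1}|^2+|e^l-e^{l-1}|^2+2\nu k\|e^l\|^2=-2k(T_1+T_2+T_3)+2\varrho_l(e^l)+2(\xi_l,e^l),
\]
where
\[
T_1=\tb(e^{l-1},w^l-v,e^l),\qquad T_2=\tfrac12(\dv e^{l-1},v\cdot e^l),\qquad T_3=((e^{l-1}\cdot\nabla)v,e^l).
\]
The term $\varrho_l(e^l)$ is negligible by Lemma \ref{cons}. By \eqref{interp},
\[
|T_1|\le C(\cM^{1/2}E+\cM^{1/4}E^{3/2})\|w^l-v\|.
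\]
Since $\|w^l-v\|\le C\cX$, Young's inequality and \eqref{vl} give
\[
k|T_1|\le C\epsilon\Gamma_l+C_\epsilon\cM(1+\cX^2)\delta_l^2 .
\]
For $T_2$ we use the fact that $e^{l-1}\in\VV_h$. By \eqref{F3}, \eqref{interp} and \eqref{F1},
\[
|T_2|\le ChE\,|\nabla(v\cdot e^l)|\le ChE\,\|e^l\|(R|Av|)^{1/2}\le CE^{3/2}\big(h^2\cM R^2|Av|^2\big)^{1/4}.
\]
Hence
\[
k|T_2|\le C\epsilon\Gamma_l+C_\epsilon h^2\cM R^2k|Av^l|^2 .
\]
Since $k\sum_l|Av^l|^2\le\cX^2$, both $kT_1$ and $kT_2$ are negligible.

For $j\ge1$, \eqref{interp} and \eqref{F4} imply $|e^j-Pe^j|_4^2\le Ch\|e^j\|^2$. Lemma \ref{lyap}(c) then gives
\[
k|T_3|\le kR|e^{l-1}|_4|e^l|_4\le C\epsilon\Gamma_l+C_\epsilon kR(\cV_{l-1}+\cV_l).
\]
Finally, $2(\xi_l,e^l)\le2(\xi_l,e^{l-1})+2|\xi_l|^2+\frac12|e^l-e^{l-1}|^2$. Up to negligible terms, we have shown that
\begin{multline}\label{energy}
|e^l|^2-|e^{l-1}|^2+\tfrac12|e^l-e^{l-1}|^2+2\nu k\|e^l\|^2\\
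\le C_\epsilon kR(\cV_{l-1}+\cV_l)+2(\xi_l,e^{l-1})+2|\xi_l|^2 .
\end{multline}

\noindent{\bf Step 3: The vorticity functional.}
Let $z=z^l$ and $\Phi=Q_hz$. Then $\|\Phi\|\le C|Az|$, $\|\Phi-z\|\le Ch|Az|$ and $|Az|\le R^6|e^l|$. Since $e^l-e^{l-1}$ and $\xi_l$ belong to $\VV_h$, Lemma \ref{lyap}(b) and \eqref{erreq} give
\[
\cV_l-\cV_{l-1}+R^{-1}|z^l-z^{l-1}|^2\le-2k\cB_l(\Phi)+2\varrho_l(\Phi)+2(\xi_l,z^l).
\]
The term $|\varrho_l(\Phi)|\le C\sqrt k\beta_lR^6\|e^l\|$ is negligible. We write
\[
\cB_l(\Phi)=\cA_v(Pe^l,z)+S_1+S_2+S_3+S_4,
\]
where
\begin{align*}
S_1&=\tb(w^{l-1}-v,e^l,\Phi)+\tb(e^{l-1},w^l-v,\Phi),\\
S_2&=-\tb(e^{l-1},e^l,z)-\tb(e^{l-1},e^l,\Phi-z),\\
S_3&=\nu(\nabla e^l,\nabla(\Phi-z))+\tb(v,e^l,\Phi-z)+\tb(e^{l-1},v,\Phi-z),\\
S_4&=\tb(v,e^l-Pe^l,z)+\tb(e^{l-1}-Pe^l,v,z).
\end{align*}
We estimate these terms by \eqref{tri}. We also use \eqref{vl} for $S_1$, the bounds $h\|e^{l-1}\|\le C|e^{l-1}|\le CR^{-7}$ for $S_2$, and \eqref{F4} for $S_4$. This gives
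\begin{align*}
k|S_1|&\le C\sqrt k(\delta_l+\delta_{l-1})E\,|Az|\le C\epsilon\Gamma_l+C_\epsilon R^{12}\cM(\delta_l^2+\delta_{l-1}^2),\\
k|S_2|&\le Ck|e^{l-1}|\,\|e^l\|\,|Az|\le CR^{-1}\Gamma_l,\\
k|S_3|+k|S_4|&\le CkR\big(hE+|e^l-e^{l-1}|\big)|Az|\le C(h+\sqrt k)R^7\Gamma_l .
\end{align*}
All of them are negligible. Moreover,
\[
2(\xi_l,z^l)\le2(\xi_l,z^{l-1})+R|\xi_l|^2+R^{-1}|z^l-z^{l-1}|^2 .
\]
By Lemma \ref{lyap}(d) we conclude that, up to negligible terms,
\begin{equation}\label{weak}
\cV_l-\cV_{l-1}\le Ck|Av^l|\,\cV_l+2(\xi_l,z^{l-1})+R|\xi_l|^2 .
\end{equation}

\noindent{\bf Step 4: Gronwall's lemma.}
Set
\[
\cW_l=|e^l|^2+\cV_l,\qquad d_l=\tfrac\nu2k\|e^l\|^2,\qquad g_l=2(e^{l-1}+z^{l-1}).
\]
By Lemma \ref{lyap}(a), $|g_l|^2\le8R\cW_{l-1}$. Add \eqref{energy} and \eqref{weak}, and fix $\epsilon$ so that the total coefficient of $\Gamma_l$ is at most $\min(\frac14,\frac\nu2)$. On the right side use
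\[
\cV_l\le2\cV_{l-1}+2R|e^l-e^{l-1}|^2 .
\]
Since $k(R+|Av^l|)R\le(k+\sqrt k)R^2$ is small, the resulting multiple of $|e^l-e^{l-1}|^2$ is absorbed on the left. Thus, on $\Omega_{l-1}$,
\[
\cW_l+2d_l\le(1+a_l)\cW_{l-1}+d_{l-1}+r_l+(\xi_l,g_l)+3R|\xi_l|^2,\qquad a_l=Ck(R+|Av^l|).
\]
By \eqref{vl} and the Cauchy-Schwarz inequality, $\sum_{l\ge2}a_l1_{\Omega_{l-1}}\le CR$.

Let $n$ be the first index $l\ge1$ at which $\Omega_l$ fails, or $n=N$ if there is none. Then $\{l\le n\}=\Omega_{l-1}$ for $2\le l\le N$. Apply Lemma \ref{gron}, starting from the index $1$, to $x_l=\cW_{l\wedge n}$, with $d_l,a_l,r_l,g_l,\xi_l$ multiplied by $1_{\{l\le n\}}$. Using \eqref{first} and Lemma \ref{cons}, we get
\[
Z:=\max_{0\le l\le n}|e^l|^2+k\sum_{l=1}^n\|e^l\|^2\preceq\eta .
\]
If $n=N$, then $\cE$ is at most $2Z$ plus twice the left side of \eqref{projerr}. On $\Omega(R)\cap\{n<N\}$ we have $|e^n|>R^{-7}$, and hence $\cE\le R^{14}Z\cE$. Since $\cE\preceq1$, the proposition follows.
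\end{proof}

\section{Convergence in $L^p(\Omega)$}\label{s5}

We can now state the main result. It contains no restriction on $\nu$, $T$, $K_1$, $L_1$ or the covariance of $W$. Under (S) it also contains no relation between $k$ and $h$.

\begin{theorem}\label{main}
Let $G$ satisfy {\rm(G$_\gamma$)}, and let $\eta\le e^{-1}$. In {\rm(i)} and {\rm(ii)}, assume \eqref{u0} and that $\nm{|u_0-U^0|}_q\le C_qh$ for every $q<\infty$. Let $p\in[1,\infty)$.

{\rm(i)} If $0\le\gamma<\frac12$, then $\nm{\cE}_p\le C_p\,\eta$.

{\rm(ii)} If $\frac12\le\gamma\le1$, then there is $c_p>0$ such that
\[
\nm{\cE}_p\le C_p\exp\big(-c_p\Psi_\gamma(|\ln\eta|)^2\big).
\]

{\rm(iii)} Let $\gamma\le1$ and $m\ge4$. Assume only that $\EE(\|u_0\|^m+|U^0|^m)\le C$ and $\EE|u_0-U^0|^2\le Ch^2$. Then
\[
\EE\,\cE\le C|\ln\eta|^{-(m-2)} .
\]
\end{theorem}

\begin{remark}
By \eqref{F4}, the assumptions on $U^0$ hold for $U^0=Q_hu_0$. For $\gamma=\frac12$, the rate in {\rm(ii)} is a power of $\eta$.
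\end{remark}

\begin{proof}
In cases (i) and (ii), Lemma \ref{tail} and Markov's inequality give, for every $q$,
\begin{equation}\label{bad}
\PP(\Omega(R)^c)\le C\exp(-c\Psi_\gamma(R)^2)+C_qe^{-qR}.
\end{equation}

(i) Here $\Psi_\gamma(R)^2/R\to\infty$, so \eqref{bad} decays faster than any exponential. By Proposition \ref{loc} and H\"older's inequality,
\begin{align*}
\nm{\cE}_p&\le\nm{1_{\Omega(1)}\cE}_p+\sum_{j\ge1}\nm{1_{\Omega(j+1)}\cE}_{2p}\,\PP(\Omega(j)^c)^{\frac1{2p}}\\
&\le\eta\Big(e^{C_p}+\sum_{j\ge1}e^{C_{2p}(j+1)}\PP(\Omega(j)^c)^{\frac1{2p}}\Big),
\end{align*}
and the series is bounded uniformly in $k$ and $h$.

(ii) Take $R=|\ln\eta|/(2C_p)$, with $C_p$ from Proposition \ref{loc}. In view of \eqref{apriori} we may assume that $R\ge1$. Then
\[
\nm{\cE}_p\le\eta^{1/2}+\nm{\cE}_{2p}\,\PP(\Omega(R)^c)^{\frac1{2p}}.
\]
We conclude by \eqref{apriori}, \eqref{bad} and the inequality $\Psi_\gamma(r)^2\le r$ for $r\ge1$.

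(iii) Now $\PP(\Omega(R)^c)\le CR^{-m}+Ce^{-2R}$, and $\nm{\cE}_{m/2}\le C$ by \eqref{apriori}. With $R$ chosen as in (ii) for $p=1$,
\[
\EE\,\cE\le\eta^{1/2}+\nm{\cE}_{m/2}\,\PP(\Omega(R)^c)^{1-2/m}\le C|\ln\eta|^{-(m-2)}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{s6}

In this section $K=\RR^2$, $W=(W^1,W^2)$ is a standard Brownian motion, and $u_0$ is deterministic. A \emph{grid method} is a family $(\mathcal U^l)_{l\le N}$ of $\LL^2$-valued measurable functions of $W(t_1),\dots,W(t_N)$. For deterministic $U^0$ and any $h$, the scheme \eqref{scheme} is a grid method.

We normalize the measure of $D$ to $1$. For a field $v$ with vorticity $\omega=\curl v$, set
\[
a=2(\omega,\cos3y),\qquad\theta=2(\omega,\sin3y),\qquad b=2(\omega,\sin2x).
\]
These are continuous linear functionals of $v\in\LL^2$. We specify $G$ through the equation for the vorticity.

\subsection{Bounded noise}
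The order $k$ in Theorem \ref{main}(i) cannot be improved. The argument is that of Clark and Cameron \cite{CC}.

\begin{prop}
Let $u_0=0$, and let the noise in the vorticity equation be $\cos3y\,dW^1+\sin(a)\sin3y\,dW^2$. Then {\rm(G$_0$)} holds, and for large $N$ every grid method satisfies $\EE|u(T)-\mathcal U^N|^2\ge ck$.
\end{prop}

\begin{proof}
The nonlinearity vanishes on shear flows. Thus $da=-9\nu a\,dt+dW^1$ and $\theta(T)=\int_0^Tf\,dW^2$, where $f(s)=e^{-9\nu(T-s)}\sin a(s)$. Given $W^1$ and the increments $\Delta_lW^2$, the variance of $\theta(T)$ is
\[
\sum_l\frac1{2k}\iint_{I_l^2}(f(t)-f(s))^2ds\,dt .
\]
Since $a(s)$ is a centered Gaussian variable, $\EE\cos^2a(s)\ge\frac12$. It\^o's formula then gives $\EE(f(t)-f(s))^2\ge c|t-s|$ for small $|t-s|$, and the claim follows.
\end{proof}

The order $h^2$ cannot be improved either, uniformly over $\|u_0\|\le1$. Indeed, $\dim\HH_h\le Ch^{-2}$, so some $u_0\in V$ with $\|u_0\|=1$ and frequencies at most $C/h$ is orthogonal to $\HH_h$. For this $u_0$ we have $\cE\ge|u_0|^2\ge ch^2$.

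\subsection{Growing noise}

\begin{theorem}\label{lower}
Let $\nu,T,\lambda>0$ and $\gamma\in[\frac12,1]$. There exist a smooth $u_0\in V$ and a $C^\infty$ coefficient $G:\LL^2\to\cL(\RR^2,V)$ satisfying {\rm(G$_\gamma$)} such that, for all large $N$, every grid method satisfies
\[
\EE\max_{l\le N}|u(t_l)-\mathcal U^l|^2\ge\exp\big(-\lambda\,\Psi_\gamma(\ln N)^2\big).
\]
\end{theorem}

If $h$ is at most a positive power of $k$, then $|\ln(k+h^2)|$ is comparable to $\ln N$. So Theorem \ref{main}(ii) is sharp up to the constant in the exponent.

We first describe the example. Let
\[
s_0=T/2,\qquad\theta_*=e^{-9\nu s_0},\qquad\alpha=T/300,\qquad\varepsilon_j=\exp(-\alpha4^j).
\]
Take nonzero functions $\chi_1\in C_c^\infty((\frac34,3))$ and $\chi_2\in C_c^\infty((0,1))$ with values in $[0,1]$, such that $\chi_1=1$ on $[1,2]$. For $\sigma\ge1$ define
\[
g(a)=\sigma(1+a^2)^{\gamma/2},\qquad\phi(a,\theta)=\sum_{j\ge1}\varepsilon_j\,\chi_1(4^{-j}a)\,\chi_2\Big(\frac{\theta_*-\theta}{\varepsilon_j}\Big).
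\]
The terms of the sum have disjoint supports, so $\phi$ is smooth, bounded and Lipschitz. Hence (G$_\gamma$) holds for the equation
\begin{equation}\label{ex}
d\omega+(u\cdot\nabla\omega-\nu\Delta\omega)\,dt=g(a)\cos3y\,dW^1+\phi(a,\theta)\sin2x\,dW^2,\qquad\omega(0)=\sin3y .
\end{equation}
The coefficient $\theta$ will act as a clock.

Equation \eqref{ex} is invariant under the translations by $(\pi,0)$ and $(0,2\pi/3)$, and under $\omega(x,y)\mapsto-\omega(-x,y+\pi/3)$. By uniqueness, so is its solution. Therefore $\omega$ has frequencies in $2\ZZ\times3\ZZ$ and no $\cos2x$ component:
\[
\omega=a\cos3y+\theta\sin3y+\zeta,\qquad\zeta=b\sin2x+\zeta_+,
\]
where $\zeta_+$ only has frequencies $n$ with $|n|^2\ge13$. Let $\cK=I+9\Delta^{-1}$, whose symbol is $1-9/|n|^2$. A direct computation gives
\begin{equation}\label{nonlin}
-u\cdot\nabla\omega=\tfrac13(a\sin3y-\theta\cos3y)\,\partial_x\cK\zeta-\nabla^\perp\Delta^{-1}\zeta\cdot\nabla\zeta .
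\end{equation}
The first term has zero average in $x$. Each fixed Fourier coefficient of the second term is $O(|\zeta|^2)$, by integration by parts. Thus
\[
da=(-9\nu a+n_a)\,dt+g(a)\,dW^1,\qquad\dot\theta=-9\nu\theta+n_\theta,\qquad|n_a|+|n_\theta|\le C|\zeta|^2 .
\]
Fix $\delta\in(0,1]$ such that $|\zeta|\le\delta$ implies $|n_a|\le1$ and $|n_\theta|\le\nu e^{-9\nu T}$. As long as $|\zeta|\le\delta$, we have $|\theta-e^{-9\nu t}|\le e^{-9\nu T}/9$, and so
\begin{equation}\label{clock}
|\theta|\le2,\qquad-11\nu\le\dot\theta\le-\kappa,\qquad\text{where }\kappa=7\nu e^{-9\nu T}.
\end{equation}
These facts remain true if $\phi$ is multiplied by the indicator function of a time interval.

The next lemma gives a nonlinear form of the instability. Set
\[
\cQ=(\cK\omega,\omega)=-\tfrac58b^2+(\cK\zeta_+,\zeta_+),\qquad b_1=-4(\zeta,\cos2x\sin3y).
\]

\begin{lemma}\label{cone}
Suppose that the term in $dW^2$ is switched off on $[s,T]$, and that $\cQ(s)<0$. Then on $[s,T]$,
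\[
b^2\ge e^{-18\nu T}|\cQ(s)|,\qquad|\zeta|\le2|b|,\qquad|b_1|\le3|b|.
\]
At times when moreover $a\ge0$, $|\theta|\le2$ and $|\zeta|\le1$, we have
\[
|\dot b|\le C(1+a),\qquad\frac d{dt}(bb_1)\ge\Big(\frac{19}{60}a-C\Big)b^2 .
\]
\end{lemma}

\begin{proof}
We have $\cQ=|\omega|^2-9|u|^2$, so the nonlinearity does not contribute to $d\cQ$. Neither does $W^1$, because $\cK\cos3y=0$. Hence
\[
\dot\cQ+18\nu\cQ=-2\nu\sum_n\frac{(|n|^2-9)^2}{|n|^2}\,|\hat\omega_n|^2\le0 .
\]
It follows that $\cQ(t)\le-e^{-18\nu T}|\cQ(s)|$, which gives the lower bound on $b^2$.

Let $b_2=4(\zeta,\sin2x\cos6y)$. The symbol of $\cK$ equals $\frac4{13}$ at $(2,3)$ and $\frac{31}{40}$ at $(2,6)$. It is at least $\frac4{13}$ on the spectrum of $\zeta_+$. Therefore $\cQ\le0$ implies
\[
\tfrac4{13}|\zeta_+|^2\le\tfrac58b^2,\qquad\tfrac1{13}b_1^2+\tfrac{31}{160}b_2^2\le\tfrac58b^2 .
\]
Thus $|\zeta|\le2|b|$, $|b_1|\le3|b|$ and $|b_2|\le2|b|$. Now test \eqref{ex} with $\sin2x$ and with $\cos2x\sin3y$, and use \eqref{nonlin}. For $|\theta|\le2$ and $|\zeta|\le1$ we get
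\[
\dot b=\tfrac4{39}\,a\,b_1+O(|b|),\qquad\dot b_1=a\big(\tfrac56b+\tfrac{31}{120}b_2\big)+O(|b|).
\]
Since $\frac56-\frac{31}{60}=\frac{19}{60}$, the last two claims follow.
\end{proof}

We also need the probability of steering $a$ along a given path. Let $F(a)=\int_0^adr/g(r)$.

\begin{lemma}\label{steer}
Let $R\ge1$ and $s\in[0,T]$. Let $\tau\in[s,T]$ be a stopping time such that $|n_a|\le1$ on $[s,\tau]$. Let $f$ be an $\cF_s$-measurable affine function of time with $f(s)=F(a(s))$ and $|f|+T|f'|\le3F(2R)$ on $[s,\tau]$. Then
\[
\PP\Big(\sup_{[s,\tau]}|F(a)-f|\le\frac1{30\sigma}\,\Big|\,\cF_s\Big)\ge c_\sigma\exp\big(-C_0F(2R)^2\big),
\]
where $C_0$ depends only on $\nu$ and $T$.
\end{lemma}

\begin{proof}
By It\^o's formula, $dF(a)=\beta\,dt+dW^1$. Since $|a|/g(a)\le|F(a)|$ and $|g'|\le\sigma$, we have $|\beta|\le9\nu|F(a)|+2\sigma$ on $[s,\tau]$. Let $\tau'$ be the minimum of $\tau$ and the first time after $s$ at which $|F(a)-f|=1/(30\sigma)$. Set $\mu=(f'-\beta)1_{[s,\tau']}$. Then $T\mu^2\le C_0F(2R)^2+C_\sigma$.

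Let $\tilde\PP$ be the Girsanov measure under which $\tilde W=W^1-\int_0^\cdot\mu\,dt$ is a Brownian motion. On $[s,\tau']$ we have $F(a)-f=\tilde W-\tilde W(s)$. The event of the lemma therefore contains
\[
\mathcal T=\Big\{\sup_{[s,T]}|\tilde W-\tilde W(s)|<\frac1{30\sigma}\Big\},
\]
and $\tilde\PP(\mathcal T|\cF_s)\ge c_\sigma$. The conditional second moment of the density is at most $\exp(C_0F(2R)^2+C_\sigma)$. The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

We have $g\le3\sigma R$ on $[R,2R]$. Hence, for $a'\in[\frac{13}{10}R,\frac{17}{10}R]$,
\begin{equation}\label{tube}
|F(a)-F(a')|\le\frac1{30\sigma}\quad\Longrightarrow\quad|a-a'|\le\frac R{10}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $N$ be large. Let $j$ be the least integer such that $\varepsilon:=\varepsilon_j\le k^2$, and set $R=4^j$. Then $\varepsilon=e^{-\alpha R}$, and $R$ is comparable to $\ln N$, with constants depending only on $T$. Let
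\[
s_1=s_0+\varepsilon/\kappa,\qquad\xi=W^2(s_1)-W^2(s_0).
\]
The time $s_0$ is a grid point or the midpoint of a step, and $s_1-s_0\le k/2$. So $[s_0,s_1]$ is contained in a single step $[t_{i-1},t_i]$.

Let $\hat u$ solve \eqref{ex} with $\phi$ replaced by $\phi\,1_{[s_0,s_1]}(t)$. In what follows $a,\theta,b,\zeta,\cQ$ refer to $\hat u$. On $[0,s_0]$ we have $\zeta=0$ and $\theta=e^{-9\nu t}\ge\theta_*$, so that $\phi(a,\theta)=0$. By pathwise uniqueness, $u=\hat u$ until the first time after $s_1$ at which $\phi(a,\theta)\ne0$.

\smallskip\noindent{\bf Step 1: Building the shear flow.}
Apply Lemma \ref{steer} on $[0,s_0]$ with $f(t)=F(\frac32R)\,t/s_0$. By \eqref{tube}, the event $E_1=\{|a(s_0)-\frac32R|\le R/10\}$ has probability at least $c_\sigma e^{-C_0F(2R)^2}$.

\smallskip\noindent{\bf Step 2: The perturbation.}
We work conditionally on $\cF_{s_0}$, on the event $E_1$. Let $\tau_0$ be the first time in $[s_0,s_1]$ at which $|a-a(s_0)|=R/10$ or $|\zeta|=\delta$. Let $E_0$ be the event that there is no such time, and set $\tau_0=s_1$ on $E_0$. Define
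\[
m(t)=\int_{s_0}^{t\wedge\tau_0}\phi(a,\theta)\,dW^2,\qquad m^*=\sup_t|m(t)|.
\]
Up to time $\tau_0$ we have $\phi=\varepsilon\chi_2((\theta_*-\theta)/\varepsilon)$. Thus $\langle m\rangle_{s_1}\le\varepsilon^3/\kappa$, and $\EE(m^*)^4\le C\varepsilon^6$.

Let $\tilde\zeta=\zeta-m\sin2x$. It vanishes at $s_0$, and its equation on $[s_0,\tau_0]$ contains no noise. Pair this equation with $\tilde\zeta$. In \eqref{nonlin}, the terms containing $\partial_x\tilde\zeta$ and $\nabla\tilde\zeta$ are transport terms for divergence-free fields, so they give no contribution. The operator $\partial_x\Delta^{-1}$ is bounded. Hence $\frac d{dt}|\tilde\zeta|^2\le CR(m^2+|\tilde\zeta|^2)$, and
\begin{equation}\label{seed}
|\tilde\zeta|\le C\sqrt{R\varepsilon}\;m^*\quad\text{on }[s_0,\tau_0].
\end{equation}
Since $R\varepsilon\to0$, this gives $\EE\sup_{[s_0,\tau_0]}|\zeta|^2\le C\varepsilon^3$. We also have
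\[
\EE\sup_{[s_0,\tau_0]}|a-a(s_0)|^2\le C_\sigma R^2\varepsilon .
\]
Therefore $\PP(E_0)\to1$, uniformly on $E_1$.

On $E_0$, \eqref{clock} shows that $\theta(s_1)\le\theta_*-\varepsilon$ and $\langle m\rangle_{s_1}\ge(11\nu)^{-1}\varepsilon^3\int\chi_2^2$. Hence $\EE\,m(s_1)^2\ge c\varepsilon^3$. The Paley-Zygmund and Markov inequalities now provide constants $c,C$ such that
\[
E_2=E_0\cap\big\{|m(s_1)|\ge c\varepsilon^{3/2},\ m^*\le C\varepsilon^{3/2},\ |\xi|\le\sqrt k\big\}
\]
has conditional probability at least $c$. By \eqref{seed}, on $E_1\cap E_2$,
\begin{equation}\label{start}
\cQ(s_1)\le-c\varepsilon^3,\qquad|\zeta(s_1)|\le C\varepsilon^{3/2}.
\end{equation}

\noindent{\bf Step 3: Amplification.}
On $E_1\cap E_2$ let $\tau=\inf\{t\ge s_1:|b(t)|\ge\delta/2\}\wedge T$. By Lemma \ref{cone}, $|\zeta|\le\delta$ on $[s_1,\tau]$. Apply Lemma \ref{steer} with the constant function $f=F(a(s_1))$, and use \eqref{tube}. The event $E_3=\{a\in[R,2R]\text{ on }[s_1,\tau]\}$ then has probability at least $c_\sigma e^{-C_0F(2R)^2}$, given $\cF_{s_1}$.

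We now work on $E_1\cap E_2\cap E_3$. By \eqref{clock}, $\theta\le\theta_*-\varepsilon$ on $[s_1,\tau]$, and so $\phi(a,\theta)=0$ there. Let $J=bb_1$. By Lemma \ref{cone} and \eqref{start}, there is $q=c\varepsilon^3$ such that $3b^2\ge\max(q,|J|)$. For large $R$, the same lemma gives
\[
\dot J\ge\frac R4b^2\ge\frac R{24}(q+|J|)\quad\text{on }[s_1,\tau].
\]
Thus $\Theta=\operatorname{sgn}(J)\ln(1+|J|/q)$ satisfies $\dot\Theta\ge R/24$. On the other hand, $\Theta(s_1)\ge-C$ and $\Theta(\tau)\le\ln(1+1/q)\le3\alpha R+C$. It follows that
\[
\tau-s_1\le72\alpha+C/R\le T/4 .
\]
Hence $\tau<T$ and $|b(\tau)|=\delta/2$. Since $|\dot b|\le CR$ on $[s_1,\tau]$ and $Rk\to0$, the last grid point $t_l\le\tau$ satisfies $t_l\ge s_1$ and $|b(t_l)|\ge\delta/4$.

Let $E$ be the event that $|\xi|\le\sqrt k$ and that, for some $t_l\ge s_1$,
\[
\phi(a,\theta)=0\ \text{ on }[s_1,t_l],\qquad|b(t_l)|\ge\delta/4 .
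\]
On $E$, let $\hat l$ be the least such index; then $u(t_{\hat l})=\hat u(t_{\hat l})$. We have proved that
\[
\PP(E)\ge c_\sigma e^{-2C_0F(2R)^2}.
\]

\noindent{\bf Step 4: The grid does not determine the sign.}
Let $\mathcal H$ be the $\sigma$-field generated by $W^1$ and by the increments of $W^2$ within $[s_0,s_1]$. Then $\hat u$, $E$, $\hat l$ and $\xi$ are $\mathcal H$-measurable. Changing the sign of these increments preserves the law of $W$. By uniqueness, it translates $\hat u$ by $\pi/2$ in $x$. It therefore fixes $W^1$, $a$, $\theta$, $E$ and $\hat l$, and changes $(b,\xi)$ into $(-b,-\xi)$.

Given $\mathcal H$, the vector $Y=(\Delta_lW^2)_{l\le N}$ has independent Gaussian coordinates. The $i$-th one has mean $\xi$ and a deterministic variance in $[k/2,k]$, and the others are centered with variance $k$. Call $p_\xi$ the density of $Y$. If $|\xi|\le\sqrt k$, then $\int\min(p_\xi,p_{-\xi})\ge c$.

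Write $B_l(W^1,Y)$ for the value of the functional $b$ at $\mathcal U^l$. By the symmetry above, the two numbers
\[
\EE\Big[1_E\int\big|b(t_{\hat l})\mp B_{\hat l}(W^1,y)\big|^2p_{\pm\xi}(y)\,dy\Big]
\]
are equal. The first one is at most $C\,\EE\max_l|u(t_l)-\mathcal U^l|^2$. Since $|b-B|^2+|b+B|^2\ge2b^2$, their sum is at least $c\delta^2\PP(E)$.

Finally, $F(2R)\le C\sigma^{-1}\Psi_\gamma(\ln N)$ with $C$ independent of $\sigma$. We obtain
\[
\EE\max_l|u(t_l)-\mathcal U^l|^2\ge c_\sigma\exp\big(-C\sigma^{-2}\Psi_\gamma(\ln N)^2\big).
\]
Choosing $\sigma$ so that $C\sigma^{-2}<\lambda$ completes the proof.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{tail}}
Let $Y(t)^2=1+\|u(t)\|^2+2\nu\int_0^t|Au|^2ds$. By It\^o's formula and \eqref{proj},
\[
d(Y^2)=\beta\,dt+dm,\qquad0\le\beta\le CY^{2\gamma},\qquad d\langle m\rangle\le CY^{2+2\gamma}dt,
\]
where $m$ is a continuous local martingale. Let $F_\gamma(y)=\int_1^yr^{-\gamma}dr$. The map $s\mapsto F_\gamma(\sqrt s)$ is concave, with derivative $\frac12s^{-(1+\gamma)/2}$. A second application of It\^o's formula gives
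\[
F_\gamma(Y(t))\le F_\gamma(Y(0))+CT+M(t),\qquad\langle M\rangle_T\le C .
\]
The exponential martingale inequality yields $\PP(\sup_tM(t)>r\,|\,\cF_0)\le e^{-cr^2}$. We have $\cX\le C\sup_tY(t)$, and $F_\gamma$ is comparable to $\Psi_\gamma$ at infinity. This proves the tail bound. Since (G$_\gamma$) implies (G$_1$), we also have $\sup_tY(t)\le CY(0)\exp(\sup_tM(t))$, which proves the moment bound. \qed

\subsection{Proof of Lemma \ref{gron}}
Let $\Lambda$ be the bracket on the right side of the claimed inequality; we may assume that it is finite. The weight $\rho_l=\prod_{j\le l}(1+a_j)^{-1}$ is $\cF_{t_{l-1}}$-measurable and nonincreasing in $l$, with values in $[e^{-LR},1]$. Multiplying the assumed inequality by $\rho_l$ and summing gives
\[
\rho_nx_n+\sum_{l=1}^n\rho_ld_l\le x_0+d_0+\sum_lr_l+\sum_{l=1}^n\rho_l(\xi_l,g_l)+LR\sum_{l=1}^n\rho_l|\xi_l|^2 .
\]
Let $y_n$ be the maximum of the left side over the indices $0,\dots,n$, and set $\alpha_n=\Lambda+\nm{y_n}_p$. The BDG and Minkowski inequalities give $\nm{\rho_l|\xi_l|^2}_p\le C_pk\alpha_{l-1}$ and
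\[
\nm{\max_{j\le n}|\textstyle\sum_{l\le j}\rho_l(\xi_l,g_l)|}_p\le C_p\Big(Rk\sum_{l<n}\alpha_l^2\Big)^{1/2}\le\frac12\alpha_{n-1}+C_pRk\sum_{l<n}\alpha_l ,
\]
where we used that $(\alpha_l)$ is nondecreasing. By induction each $\alpha_n$ is finite, and
\[
\alpha_n\le4\Lambda+C_pRk\sum_{l<n}\alpha_l .
\]
Hence $\alpha_N\le4\Lambda e^{C_pRT}$. Since $\max_lx_l+\sum_{l\ge1}d_l\le2e^{LR}y_N$, the lemma follows. \qed

\end{document}
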